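\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{The ellipsoid law: the sharp range of Riesz exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlocal energies in $\R^d$ with a quadratic confinement and an anisotropic Riesz kernel of exponent $s\in[0,d)$ with nonnegative Fourier transform; the value $s=0$ stands for logarithmic interactions. We show that the minimiser is a linear image of the isotropic one for every such kernel if and only if $d-4\le s\le5$ or $s\ge d-1$. For Coulomb interactions, therefore, the planar ellipse law extends exactly up to dimension seven: from dimension eight onwards the support of the minimiser can be \emph{disconnected}. We also determine when a strictly positive Fourier transform allows the ellipsoid to be flat. Finally, using a recent solution of the lower-dimensional Busemann--Petty problem, we show that the law holds in every dimension for the kernels $\|x\|^{-s}$, where $\|\cdot\|$ is a smooth norm and $s\ge d-3$.
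\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlocal energy
\begin{equation}\label{energy}
I(\mu)=\frac12\iint_{\R^d\times\R^d}W(x-y)\,d\mu(x)\,d\mu(y)+\frac12\int_{\R^d}|x|^2\,d\mu(x)
\end{equation}
on probability measures $\mu\in\mathcal P(\R^d)$, $d\ge2$, with the kernel
\begin{equation}\label{kernel}
W(x)=\frac1{|x|^s}\Psi\Big(\frac x{|x|}\Big)\quad\text{if }0<s<d,\qquad
W(x)=-\log|x|+\Psi\Big(\frac x{|x|}\Big)\quad\text{if }s=0,
\end{equation}
and $W(0)=+\infty$. The profile $\Psi$ is even and continuous on the unit sphere $\Sp=\Sp^{d-1}$, and strictly positive if $s>0$. We call $W$ \emph{admissible} if its Fourier transform satisfies
\begin{equation}\label{sigma}
\widehat W(\xi)=(2\pi)^d|\xi|^{s-d}\sigma\Big(\frac\xi{|\xi|}\Big)\quad\text{in }\R^d\setminus\{0\},\qquad \sigma\in L^1(\Sp),\quad\sigma\ge0,
\end{equation}
where $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. We call it \emph{regular} if, in addition, $\Psi$ and $\sigma$ are smooth and $\sigma>0$.

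When $\Psi$ is constant, the minimiser is a dilation of the probability measure
$$
\beta:=\begin{cases}c_{d,s}\,(1-|x|^2)^{\frac{s+2-d}2}\chi_{B_1}(x)\,dx&\text{if }s>d-4,\\[2pt]
\text{the uniform measure on }\Sp&\text{if }s\le d-4;\end{cases}
$$
see \cite{CS1,FM} and the references therein. For $M$ in the cone $\mathbb M_+$ of symmetric positive semidefinite matrices, we denote by $\mu_M$ the image of $\beta$ under $x\mapsto M^{1/2}x$, and we call it an \emph{ellipsoid law}. The ellipsoid $E_M:=M^{1/2}\overline{B_1}$ is allowed to be flat.

For $d=2$, $s=0$ and $\Psi(\theta)=\alpha\theta_1^2$ with $|\alpha|<1$, Carrillo, Mateu, Mora, Rondi, Scardia and Verdera \cite{ellipse} proved that the minimiser is uniformly distributed on the ellipse of semi-axes $\sqrt{1\mp\alpha}$. The limiting case $\alpha=1$ is the semi-circle law for dislocations \cite{MRS}. This result was extended to all smooth admissible kernels in the plane in \cite{CS2}, and to large classes in dimension three in \cite{CS3,3d}. In arbitrary dimension it is known for a one-parameter family of Coulomb kernels \cite{spheroid} and for small perturbations of the Coulomb kernel \cite{stab}.

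The most general result so far is due to Frank, Mateu, Mora, Rondi, Scardia and Verdera \cite{Riesz}: if $s\in[d-3,d)\cap(0,5]$ and $\sigma$ is continuous and strictly positive, then the minimiser is an ellipsoid law with $M$ invertible. The range $d-4<s<d-3$ is left open in \cite{Riesz}, and so is the range $s>5$, which contains the Coulomb exponent $s=d-2$ for all $d\ge8$; see also \cite{MRST}.

Here we decide, for every pair $(d,s)$, whether the law holds. We set
\begin{equation}\label{J}
J(M):=\tr M+2b_s\int_\Sp\Phi_s(M\omega\cdot\omega)\,\sigma(\omega)\,d\omega,\qquad M\in\mathbb M_+,
\end{equation}
where $b_s:=2^s\Gamma(\frac s2+1)\Gamma(\frac s2+2)$, $\Phi_s(m):=\frac2sm^{-s/2}$ for $s>0$, and $\Phi_0(m):=-\log m$. For admissible kernels both $I$ and $J$ have a unique minimiser, and we denote that of $J$ by $M_0$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $d\ge2$ and $0\le s<d$.
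\begin{itemize}
\item[(i)] If $d-4\le s\le5$ or $s\ge d-1$, then for every admissible kernel the minimiser of $I$ is the ellipsoid law $\mu_{M_0}$.
\item[(ii)] If $s\ge d-4$ and $5<s<d-1$, there is a regular kernel for which the support of the minimiser is disconnected.
\item[(iii)] If $s<d-4$, there is a regular kernel for which the support of the minimiser is not an affine image of $\Sp=\supp\beta$.
\end{itemize}
\end{theorem}

The three cases cover all exponents, and in (ii) and (iii) the law fails already at the level of supports. In particular, \emph{the ellipsoid law holds for all admissible Coulomb kernels if and only if $d\le7$}. We do not identify the minimisers in (ii) and (iii), and we do not treat kernels whose Fourier transform changes sign.

\subsection{Projections, slices and the three thresholds}
An admissible kernel is a superposition of one-dimensional kernels $k_s(x\cdot\omega)$ with weight $\sigma(\omega)$. This decomposition was used by Carrillo and Shu \cite{CS2} in the plane, and it underlies the Fourier formulas of \cite{3d,Riesz,MRST}. For $s\ge d-4$ all projections of $\beta$ on lines have the same density, proportional to $(1-t^2)_+^{(s+1)/2}$. Its one-dimensional potential is a parabola in $(-1,1)$. It stays above that parabola if $s\le5$, as was in essence shown in \cite{Riesz}, and we prove that this is false for every $s>5$.

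This alone does not give a counterexample, since $W$ has to be positive. If $s<d-1$, however, the kernel $(x_2^2+\dots+x_d^2)^{-s/2}$ is locally integrable and has all its frequencies in a hyperplane. A large multiple of a smoothed version of it restores positivity, and does not affect the Euler--Lagrange inequality at the point where it is violated. If $s\ge d-1$ this kernel is not available, and the positivity of $W$ forces the law to hold. We prove this by slicing along lines in physical space.

\subsection{Dimension of the ellipsoid}
We select the ellipsoid by comparing a measure with the ellipsoid law that has the same second moments. This reduces the problem to the convex function $J$; auxiliary functions of this type appear in \cite{3d,Mora}. The comparison does not require $M_0$ to be invertible, and this is what allows us to go below $s=d-3$.

\begin{theorem}\label{dim}
Let $s\ge d-4$ and let $W$ be admissible with $\inf\sigma>0$. Then $M_0$ has rank $d$ if $s\ge d-3$, and rank at least $d-1$ otherwise. For every $s\in[d-4,d-3)$, $s\ge0$, there is a regular kernel for which the rank is $d-1$.
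\end{theorem}

It is asked in \cite{Riesz} whether, for $d-4<s<d-3$, some non-degenerate ellipsoid law always satisfies the first Euler--Lagrange condition. Theorem~\ref{dim} gives a negative answer (see Section~\ref{sec:dim}). Hence both restrictions $s\ge d-3$ and $s\le5$ of \cite{Riesz} correspond to actual transitions.

\subsection{Kernels generated by norms}
For $s\ge d-3$, convexity of the sublevel sets of $1/W$ restores the law in every dimension.

\begin{theorem}\label{norms}
Let $\|\cdot\|$ be a norm on $\R^d$, smooth outside the origin, and let $s\in[d-3,d)$, $s>0$. Then $W(x)=\|x\|^{-s}$ is admissible and the minimiser of $I$ is $\mu_{M_0}$.
\end{theorem}

The proof uses the affirmative answer to the Busemann--Petty problem for three-dimensional sections, obtained in the recent preprint \cite{LLX}. Theorems~\ref{main} and~\ref{dim} do not depend on that work.

\medskip
The paper is organised as follows. Section~\ref{sec:ex} contains the Fourier representation of the energy, together with existence and uniqueness. Part (i) of Theorem~\ref{main} is proved in Section~\ref{sec:law}, and parts (ii) and (iii) in Section~\ref{sec:fail}. In Section~\ref{sec:further} we recover the ellipse law and prove Theorems~\ref{dim} and~\ref{norms}.

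\section{Existence and uniqueness of the minimiser of $I$}\label{sec:ex}

We write $\E(\mu):=\iint W(x-y)\,d\mu(x)\,d\mu(y)$, and we set $\zeta:=0$ if $s>0$ and $\zeta:=\chi_{(0,1)}$ if $s=0$. For real Schwartz functions $\psi$ on $\R$ we define
$$
\langle k_s,\psi\rangle:=\int_0^\infty\big(\Re\widehat\psi(\tau)-\widehat\psi(0)\zeta(\tau)\big)\tau^{s-1}\,d\tau.
$$
Thus $k_s$ is an even distribution with $\widehat k_s=\pi|\tau|^{s-1}$ for $\tau\ne0$. Up to an additive constant $k_0=-\log|t|$, while for $s>0$
\begin{equation}\label{ks}
k_s(t)=\Gamma(s)\cos(\tfrac{\pi s}2)\,|t|^{-s}\qquad\text{for }t\ne0.
\end{equation}
Let $\varphi_\omega$ be the image of $\varphi\,dx$ under $x\mapsto x\cdot\omega$, so that $\widehat{\varphi_\omega}(\tau)=\widehat\varphi(\tau\omega)$. If $W$ is admissible, then
\begin{equation}\label{plane}
\int_{\R^d}W\varphi\,dx=\int_\Sp\langle k_s,\varphi_\omega\rangle\,\sigma(\omega)\,d\omega\qquad\text{for every real Schwartz function }\varphi.
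\end{equation}
Indeed, by \eqref{sigma} the distributions on the two sides differ by a polynomial. For $s>0$ this polynomial is $(-s)$-homogeneous, hence zero. For $s=0$, scaling shows that it is a constant and that $\int_\Sp\sigma=1$; we absorb the constant in $\Psi$, which does not affect minimisers.

We also recall that, if $Y$ is a spherical harmonic of even degree $n$ and $n+s>0$, the Fourier transform of $|x|^{-s}Y(x/|x|)$ is, outside the origin,
\begin{equation}\label{harm}
(-1)^{n/2}\,2^{d-s}\pi^{d/2}\,\frac{\Gamma(\frac{n+d-s}2)}{\Gamma(\frac{n+s}2)}\,|\xi|^{s-d}\,Y(\xi/|\xi|);
\end{equation}
see \cite[Chapter IV, \S4]{SW}. So, signs aside, smooth even profiles $\Psi$ correspond to smooth even functions $\sigma$ (with integral one if $s=0$), and this correspondence commutes with truncating the expansions in spherical harmonics.

\begin{prop}\label{exist}
Let $W$ be admissible. If $\mu,\mu'\in\mathcal P(\R^d)$ have compact support, then
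\begin{align}
\E(\mu)&=\int_\Sp\int_0^\infty\big(|\widehat\mu(\tau\omega)|^2-\zeta(\tau)\big)\tau^{s-1}\,d\tau\,\sigma(\omega)\,d\omega\in(-\infty,+\infty],\label{planch}\\
\E(\mu-\mu')&=\int_\Sp\int_0^\infty|\widehat\mu(\tau\omega)-\widehat{\mu'}(\tau\omega)|^2\,\tau^{s-1}\,d\tau\,\sigma(\omega)\,d\omega,\label{planch2}
\end{align}
the latter provided $\E(\mu)$ and $\E(\mu')$ are finite. The energy $I$ has a unique minimiser $\mu$. Its support is compact, and
\begin{equation}\label{EL}
(W*\mu)(x)+\frac{|x|^2}2\le\E(\mu)+\frac12\int|y|^2\,d\mu(y)\qquad\text{for every }x\in\supp\mu.
\end{equation}
\end{prop}

\begin{proof}
The argument is standard (compare \cite{MRS,Riesz}), and we include it because of the weak assumptions on $\sigma$.

\step{Step 1: Fourier representation.} Let $G_\varepsilon$ be the centred Gaussian of covariance $\varepsilon^2\Id$, and let $\check\mu$ be the reflection of $\mu$. Formula \eqref{plane} for $\varphi=\mu*\check\mu*G_\varepsilon$ gives \eqref{planch} with $W*G_\varepsilon$ in place of $W$ and $|\widehat\mu|^2e^{-\varepsilon^2\tau^2/2}$ in place of $|\widehat\mu|^2$. As $\varepsilon\to0$ the right-hand side converges monotonically. On the left-hand side $W*G_\varepsilon\to W$ pointwise, and $-C\le W*G_\varepsilon\le C(1+|W|)$ on bounded sets. We conclude by dominated convergence if $\E(\mu)<\infty$, and by Fatou's lemma otherwise. Applying \eqref{planch} to $\mu$, $\mu'$ and $(\mu+\mu')/2$ gives \eqref{planch2}.

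\step{Step 2: Existence and uniqueness.} The function $W(x-y)+\frac12(|x|^2+|y|^2)$ is lower semicontinuous and at least $\frac14(|x|^2+|y|^2)-C$, so a minimiser $\mu$ exists. The variations $(1+\varepsilon\phi)\mu$, with $\phi$ bounded and $\int\phi\,d\mu=0$, show that equality holds in \eqref{EL} $\mu$-almost everywhere. Lower semicontinuity then gives \eqref{EL}. Since its left-hand side is at least $\frac14|x|^2-C$, the support is compact. Finally, if $\mu\ne\mu'$ have compact support, the analytic function $\widehat\mu-\widehat{\mu'}$ vanishes only on a null set, so \eqref{planch2} is strictly positive. This gives strict convexity and uniqueness.
\end{proof}

The function $J$ is lower semicontinuous and coercive on $\mathbb M_+$. It is strictly convex where finite, because a nonzero quadratic form vanishes only on a null subset of $\Sp$. Hence it also has a unique minimiser $M_0$.

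\section{Characterisation of the minimiser: the ellipsoid law}\label{sec:law}

In this section $s\ge d-4$. We set $\nu:=\frac s2+1$ and $j_\lambda(\tau):=\Gamma(\lambda+1)(2/\tau)^\lambda J_\lambda(\tau)$, where $J_\lambda$ is the Bessel function. For $\lambda>-\frac12$, $j_\lambda$ is the Fourier transform of the probability density proportional to $(1-t^2)_+^{\lambda-1/2}$, and at infinity it oscillates with amplitude comparable to $\tau^{-\lambda-1/2}$. We shall use the classical integrals \cite[Chapter XIII]{Watson}
\begin{align}
\int_0^\infty\tau^{s+2}j_\nu(\tau)e^{-z\tau}\,d\tau&=\Gamma(s+3)(1+z^2)^{-\frac{s+3}2}&&(\Re z>0),\label{B1}\\
\int_0^\infty\tau^{s-1}j_\nu(\tau)^2\,d\tau&=\frac{4b_s}{s(s+4)}&&(s>0),\label{B2}\\
\int_0^\infty\tau^{s-1}j_\nu(\tau)j_{\nu-2}(r\tau)\,d\tau&=\frac{b_s}s\,(1-r^2)_+&&(s>1,\ r>0).\label{B3}
\end{align}

Let $p$ be the probability density proportional to $(1-t^2)_+^{(s+1)/2}$. It has Fourier transform $j_\nu$ and second moment $1/(s+4)$, and it is the projection of $\beta$ on every line. Therefore
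$$
\widehat{\mu_M}(\xi)=j_\nu\big(\sqrt{M\xi\cdot\xi}\big),\qquad\int x\otimes x\,d\mu_M=\frac M{s+4}.
$$
Inserting this in \eqref{planch}, rescaling $\tau$, and using \eqref{B2} if $s>0$, we find
\begin{equation}\label{IJ}
I(\mu_M)=\frac{J(M)}{2(s+4)}+\text{const}\qquad\text{for every }M\in\mathbb M_+.
\end{equation}

We first study the one-dimensional potential $h:=k_s*p$.

\begin{prop}\label{oneD}
Let $s\ge0$. There is $a_s\in\R$, equal to $b_s/s$ if $s>0$, such that the distribution
$$
g_s(t):=h(t)-a_s+b_st^2
$$
vanishes in $(-1,1)$. Moreover, $g_s\ge0$ in $\mathcal D'(\R)$ if and only if $s\le5$.
\end{prop}

\begin{proof}
\step{Step 1: The potential in $(-1,1)$.} For $\Re z>0$ let
$$
H(z):=\int_0^\infty\big(j_\nu(\tau)e^{-z\tau}-\zeta(\tau)\big)\tau^{s-1}\,d\tau,
$$
so that $\Re H(\varepsilon+it)\to h(t)$ in $\mathcal D'(\R)$ as $\varepsilon\to0^+$. By \eqref{B1}, $H'''(z)=-\Gamma(s+3)(1+z^2)^{-(s+3)/2}$. Hence $H$ extends holomorphically to $\mathbb C\setminus\{it:t\in\R,\ |t|\ge1\}$. The function $H(z)-H(0)-\frac12H''(0)z^2$ is odd and real on the real axis, so it is purely imaginary on $(-i,i)$. Thus $h(t)=H(0)-\frac12H''(0)t^2$ in $(-1,1)$. Integrating $H'''$ from $+\infty$ we obtain
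$$
H''(0)=\int_0^\infty\frac{\Gamma(s+3)\,dw}{(1+w^2)^{\frac{s+3}2}}=2b_s,\qquad
H(0)=\frac12\int_0^\infty\frac{\Gamma(s+3)\,w^2\,dw}{(1+w^2)^{\frac{s+3}2}}=\frac{b_s}s,
$$
the second identity being valid for $s>0$.

\step{Step 2: The case $s\le5$.} For $|t|>1$ the distribution $h$ is the smooth function $\int k_s(t-y)p(y)\,dy$. Moreover,
\begin{equation}\label{hath}
\widehat h(\tau)=\pi|\tau|^{s-1}j_\nu(\tau)\quad\text{oscillates at infinity with amplitude comparable to }|\tau|^{\frac{s-5}2}.
\end{equation}
If $0\le s<1$, then $h\in C^1(\R)$ by \eqref{hath}, and $h$ is convex on $(1,\infty)$. Since $g_s(1)=g_s'(1)=0$, we get $g_s\ge0$. If $1\le s<3$, then $h$ is continuous, and it is non-decreasing on $(1,\infty)$ by \eqref{ks}. Since $g_s(1)=0$, again $g_s\ge0$.

If $3<s<5$, then $0\le h(t)\le C(|t|-1)^{(3-s)/2}$ for $1<|t|<2$, and $0\le h(t)\le C|t|^{-s}$ for $|t|\ge2$. So $h$ is the sum of an $L^1$ function and a distribution supported in $\{\pm1\}$. By \eqref{hath} the Fourier transform of the latter tends to zero at infinity, hence it is zero. As $a_s-b_st^2<0$ for $|t|>1$, we conclude that $g_s\ge0$. The cases $s=3$ and $s=5$ follow because $g_s\in\mathcal D'(\R)$ depends continuously on $s>0$.

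\step{Step 3: The case $s>5$.} If $g_s\ge0$, then $g_s$ is a Radon measure, and so is $h$. Since $h=O(|t|^{-s})$ at infinity, $h$ is a finite signed measure. Then $\widehat h$ is bounded, contradicting \eqref{hath}.
\end{proof}

We now pass to $\R^d$. The formula for the potential inside the ellipsoid is known, see \cite{Riesz} and, for all $s\geq d-4$ with $s>0$, \cite[Theorem 3.4]{MRST}.

\begin{prop}\label{potential}
Let $W$ be admissible, let $M\in\mathbb M_+$ be invertible, and set $m_\omega:=M\omega\cdot\omega$ and
$$
Q_M(x):=b_s\int_\Sp(x\cdot\omega)^2\,m_\omega^{-\frac s2-1}\sigma(\omega)\,d\omega.
$$
There is a constant $C_M$ such that $u_M:=W*\mu_M+Q_M-C_M$ is continuous, vanishes on $E_M$, and satisfies
\begin{equation}\label{uphi}
\int_{\R^d}u_M\varphi\,dx=\int_\Sp m_\omega^{-\frac s2}\big\langle g_s(\cdot/\sqrt{m_\omega}),\varphi_\omega\big\rangle\,\sigma(\omega)\,d\omega\qquad\text{for every }\varphi\in C_c^\infty(\R^d).
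\end{equation}
In particular, $u_M\ge0$ if $s\le5$.
\end{prop}

\begin{proof}
We have $\mu_M(B_r(x))\le Cr^\kappa$ with $\kappa=\min\{d,\frac{d+s+2}2\}>s$, so $W*\mu_M$ is continuous. The projection of $\mu_M$ in the direction $\omega$ is $p$ dilated by $\sqrt{m_\omega}$. Its convolution with $k_s$ is $m_\omega^{-s/2}h(\cdot/\sqrt{m_\omega})$, up to the additive constant $-\frac12\log m_\omega$ if $s=0$. Formula \eqref{plane} for $\mu_M*\varphi$ therefore gives \eqref{uphi}. If $\varphi$ is supported in the interior of $E_M$, then $\varphi_\omega$ is supported in $(-\sqrt{m_\omega},\sqrt{m_\omega})$, and \eqref{uphi} is zero. If $\varphi\ge0$ and $s\le5$, it is nonnegative by Proposition~\ref{oneD}.
\end{proof}

Expanding the quadratic form $\E$ around $\mu_M$, we obtain for every compactly supported $\mu\in\mathcal P(\R^d)$ of finite energy
\begin{equation}\label{expand}
\frac12\E(\mu)+\int Q_M\,d\mu=\frac12\E(\mu_M)+\int Q_M\,d\mu_M+\int u_M\,d\mu+\frac12\E(\mu-\mu_M).
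\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,(i)]
\step{Step 1: If $u_M\ge0$ for every invertible $M$, the minimiser is $\mu_{M_0}$.} Let $\mu$ be the minimiser, and let $f=\mu*\rho_\varepsilon$, where $\rho_\varepsilon$ is a radial mollifier supported in $B_\varepsilon$. By \eqref{planch} we have $\E(f)\le\E(\mu)$, so $I(f)\le I(\mu)+\varepsilon^2$. The matrix $M:=(s+4)\int x\otimes x\,f\,dx$ is invertible, and $f$ and $\mu_M$ have the same second moments. Hence \eqref{expand} and \eqref{planch2} give $I(f)\ge I(\mu_M)$, and \eqref{IJ} gives $I(\mu_M)\ge I(\mu_{M_0})$. Letting $\varepsilon\to0$, we conclude by uniqueness that $\mu=\mu_{M_0}$.

\step{Step 2: The inequality $u_M\ge0$.} For $s\le5$ this is contained in Proposition~\ref{potential}. For $s\ge d-1$, polar coordinates give
$$
\int_{\R^d}W\varphi\,dx=\frac12\int_\Sp\Psi(\theta)\int_\R|t|^{-(s-d+1)}\varphi(t\theta)\,dt\,d\theta,
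$$
and the inequality follows from Lemma~\ref{slice} below with $k=1$.
\end{proof}

In the next lemma $G(d,k)$ is the set of $k$-dimensional linear subspaces of $\R^d$. An admissible kernel of exponent $s'\in(0,1)$ on a line is understood to be a positive multiple of $|t|^{-s'}$.

\begin{lemma}\label{slice}
Let $k\in\{1,3\}$, $k<d$, and $s':=s-d+k\ge0$. Let $W$ be admissible, and assume that
$$
\int_{\R^d}W\varphi\,dx=\int_{G(d,k)}\int_LW_L\,\varphi\,d\mathcal H^k\,d\lambda(L)\qquad\text{for every Borel }\varphi\ge0.
$$
Here $\lambda$ is a positive measure, and $W_L$ is an admissible kernel of exponent $s'$ on $L$ if $s'>0$, and a positive constant if $s'=0$. Then $u_M\ge0$ for every invertible $M\in\mathbb M_+$.
\end{lemma}

\begin{proof}
Let $q(x):=M^{-1}x\cdot x$ and $\gamma:=\frac{s+2-d}2=\frac{s'+2-k}2$. The density of $\mu_M$ is a multiple of $f:=(1-q)^\gamma\chi_{\{q<1\}}$, and
$$
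(W*f)(x)=\int_{G(d,k)}U_L(x)\,d\lambda(L),\qquad U_L(x):=\int_LW_L(w)f(x-w)\,d\mathcal H^k(w).
$$
The restriction of $f$ to $L$ is a multiple of a $k$-dimensional ellipsoid law of exponent $s'<3$. Hence there are $A_L=U_L(0)>0$ and a nonnegative quadratic form $Q_L$ on $L$ such that
$$
U_L(z)\ge A_L-Q_L(z)\quad\text{for }z\in L,\qquad\text{with equality if }q(z)\le1.
$$
For $s'>0$ this follows from Proposition~\ref{oneD} if $k=1$, and from Proposition~\ref{potential} in dimension three if $k=3$. For $s'=0$ it is trivial with $Q_L=0$.

Write a general point as $x=z+y$, with $z\in L$ and $y$ orthogonal to $L$ with respect to $q$, and set $\ell:=1-q(y)$. If $\ell>0$, then $U_L(x)=\ell\,U_L(z/\sqrt\ell)$ by scaling, because $\gamma+\frac{k-s'}2=1$. If $\ell\le0$, then $U_L(x)=0$. In both cases
$$
U_L(x)\ge P_L(x):=A_L\big(1-q(y)\big)-Q_L(z),\qquad\text{with equality if }q(x)<1.
$$
The coefficients of the quadratic polynomial $P_L$ are fixed linear combinations of the values of $U_L$ at finitely many interior points of $E_M$, so they are $\lambda$-integrable. Thus $W*f$ lies above the polynomial $\int P_L\,d\lambda$ and coincides with it inside $E_M$. After normalisation this polynomial must be $C_M-Q_M$, which proves that $u_M\ge0$.
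\end{proof}

\section{Failure of the ellipsoid law}\label{sec:fail}

\subsection{Large exponents}
We write $x=(x_1,x')\in\R\times\R^{d-1}$, and we begin with the kernel that restores positivity.

\begin{lemma}\label{band}
Let $0\le s<d-1$ and $\delta>0$. There is an admissible kernel, invariant under the orthogonal maps fixing $e_1$, whose functions $\Psi^\delta$ and $\sigma^\delta$ are smooth and satisfy $\supp\sigma^\delta\subset\{|\omega_1|<\delta\}$.
\end{lemma}

\begin{proof}
If $s=0$, any invariant smooth even $\sigma^\delta\ge0$ with integral one and the required support will do. If $s>0$, let $\chi$ be an invariant smooth probability density on $\Sp$ supported in $\{|v-e_1|<\delta\}$, and set
$$
W^\delta(x):=\int_\Sp\operatorname{dist}(x,\R v)^{-s}\chi(v)\,dv.
$$
On $\Sp$ this is the convolution of $\chi$ with the function $(1-(\theta\cdot v)^2)^{-s/2}\ge1$, which is integrable because $s<d-1$. So $\Psi^\delta\ge1$ is smooth, and so is $\sigma^\delta$. The Fourier transform of $\operatorname{dist}(x,\R v)^{-s}$ is a positive measure on $v^\perp$. Hence $\sigma^\delta\ge0$, and on its support $|\omega_1|=|\omega\cdot(e_1-v)|<\delta$ for some $v\in\supp\chi$.
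\end{proof}

Below we use Proposition~\ref{potential} with $M=\Id$, so that $\mu_M=\beta$. We write $u[\sigma]$ for the function $u_\Id$, which depends linearly on $\sigma$.

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
\step{Step 1: A regular kernel for which $u[\sigma]$ is negative somewhere.} Let $\psi_\varepsilon$ be the one-dimensional projection of the radial mollifier $\rho_\varepsilon$. By Proposition~\ref{oneD}, $g_s$ is not nonnegative, so $(g_s*\psi_\varepsilon)(t_0)<0$ for some $\varepsilon<\frac12$ and some $t_0\in\R$. Fix $R>|t_0|$ and set $\varphi:=\rho_\varepsilon(\cdot-Re_1)\ge0$. By \eqref{uphi},
$$
\int u[\sigma]\,\varphi\,dx=\int_\Sp\Lambda\,\sigma\,d\omega,\qquad\Lambda(\omega):=(g_s*\psi_\varepsilon)(R\omega_1).
$$
The function $\Lambda$ is smooth and even, is negative somewhere, and vanishes for $|\omega_1|<\delta:=1/(2R)$. Choose a smooth even $\sigma'>0$ with $\int\Lambda\sigma'<0$. The corresponding profile $\Psi'$ is smooth, but it may change sign. Set $\sigma:=\sigma'+N\sigma^\delta$, with $\sigma^\delta$ from Lemma~\ref{band}. For $N$ large the profile $\Psi'+N\Psi^\delta$ is strictly positive, while $\int\Lambda\sigma=\int\Lambda\sigma'<0$.

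The three strict inequalities $\sigma>0$, $\Psi>0$ and $\int\Lambda\sigma<0$ survive a sufficiently high truncation of the expansions in spherical harmonics. We may therefore assume that $\sigma$ is a polynomial.

\step{Step 2: Deformation to the isotropic kernel.} For $t\in[0,1]$ let $\sigma_t:=1-t+t\sigma$. Denote by $W_t$, $\E_t$, $Q_t$, $C_t$ and $u_t=W_t*\beta+Q_t-C_t$ the corresponding objects, all affine in $t$. Each $W_t$ is regular, and $u_t(x)\ge c|x|^2-C$ with $c>0$ and $C$ independent of $t$. By Lemma~\ref{near} below, $u_0\ge0$ and there is $R_0>1$ such that
\begin{equation}\label{collar}
u_t(x)>0\qquad\text{for }1<|x|\le R_0\text{ and all }t\in[0,1].
\end{equation}
By Step~1, $t_*:=\max\{t:u_t\ge0\text{ in }\R^d\}$ is smaller than $1$.

Consider the energy $F_t(\mu):=\frac12\E_t(\mu)+\int Q_t\,d\mu$. Writing $Q_t(x)=\frac12|A_tx|^2$, the change of variables $x\mapsto A_tx$ turns $F_t$ into an energy of the form \eqref{energy} with the regular kernel $W_t\circ A_t^{-1}$. Hence Proposition~\ref{exist} applies to $F_t$. It suffices to show that its minimiser $\mu_t$ has disconnected support for $t>t_*$ close to $t_*$.

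\step{Step 3: There is mass on both sides of $\partial B_{R_0}$.} Let $t>t_*$, and let $f$ be a smooth compactly supported probability density with $\int u_tf<0$. By \eqref{expand}, $F_t((1-\varepsilon)\beta+\varepsilon f)<F_t(\beta)$ for small $\varepsilon>0$. Therefore
\begin{equation}\label{neg}
F_t(\mu_t)-F_t(\beta)=\int u_t\,d\mu_t+\frac12\E_t(\mu_t-\beta)<0.
\end{equation}
In particular $\mu_t$ charges the set $\{u_t<0\}$, which lies in $\{|x|>R_0\}$ by \eqref{collar}.

As $t\downarrow t_*$ we have $\inf u_t\to0$. So \eqref{neg} shows that the second moments of $\mu_t$ stay bounded and that $\E_t(\mu_t-\beta)\to0$. Since $\sigma_t$ is bounded away from zero, \eqref{planch2} implies that $\mu_t\to\beta$ narrowly. Hence $\mu_t$ also charges $B_{R_0}$ for $t$ close to $t_*$.

\step{Step 4: The support does not meet $\partial B_{R_0}$.} Suppose that, along a sequence $t\downarrow t_*$, there are points $x_t\in\supp\mu_t$ converging to some $x\in\partial B_{R_0}$. By \eqref{EL} and \eqref{neg},
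$$
(W_t*\mu_t)(x_t)+Q_t(x_t)\le2F_t(\mu_t)-\int Q_t\,d\mu_t\le2F_t(\beta)-\int Q_t\,d\mu_t.
$$
Now $W_t\ge(1-o(1))W_{t_*}$ and $Q_t\ge(1-o(1))Q_{t_*}$, and $W_{t_*}$ and $Q_{t_*}$ are nonnegative and lower semicontinuous. By narrow convergence,
$$
(W_{t_*}*\beta)(x)+Q_{t_*}(x)\le2F_{t_*}(\beta)-\int Q_{t_*}\,d\beta=C_{t_*}.
$$
This says that $u_{t_*}(x)\le0$, contradicting \eqref{collar}. Together with Step~3, this shows that $\supp\mu_t$ is disconnected.
\end{proof}

\begin{lemma}\label{near}
Let $s>1$ and $s\ge d-4$. Then $u[1](x)>0$ for $|x|>1$. If $\sigma$ is an even polynomial corresponding to an admissible kernel, there is $C>0$ such that
$$
\big|u[\sigma](x)-\sigma(x/|x|)\,u[1](x)\big|\le C\,(1-|x|^{-2})\,u[1](x)\qquad\text{for }|x|>1.
$$
\end{lemma}

\begin{proof}
Let $x=re$ with $r>0$ and $e\in\Sp$. The average of $\sigma$ over the orthogonal maps fixing $e$ has the form $\sum_{n=0}^Nc_n(e)(1-(e\cdot\omega)^2)^n$, where $c_0(e)=\sigma(e)$ and the $c_n$ are bounded. Let $w_n:=\int_\Sp(1-\omega_1^2)^n\,d\omega$, and let $\pi_n$ be the probability density on $(0,1)$ proportional to $y^{\frac s2-1}(1-y)^{\frac{d-s}2+n-1}$. Comparing power series, we have
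$$
\int_\Sp(1-\omega_1^2)^n\cos(\tau\omega_1)\,d\omega=w_n\,j_{\frac d2+n-1}(\tau)=w_n\int_0^1j_{\nu-2}(\tau\sqrt y)\,\pi_n(y)\,dy.
$$
Hence \eqref{plane}, applied to $(\beta*G_\varepsilon)(x-\cdot)$, gives
$$
(W*\beta*G_\varepsilon)(x)=\sum_nc_n(e)w_n\int_0^\infty\!\!\int_0^1\tau^{s-1}j_\nu(\tau)\,j_{\nu-2}(r\tau\sqrt y)\,e^{-\varepsilon^2\tau^2/2}\,\pi_n(y)\,dy\,d\tau.
$$
For $\tau\ge1$ the integrand is bounded by the integrable function $C_r\tau^{-2}y^{-(s-1)/4}\pi_n(y)$. Letting $\varepsilon\to0$ and using \eqref{B3}, we obtain
$$
(W*\beta)(re)=a_s\sum_nc_n(e)w_n\int_0^1(1-r^2y)_+\,\pi_n(y)\,dy.
$$
By definition, $u[\sigma](re)$ is obtained by subtracting from this expression the polynomial in $r$ with which it coincides for $r<1$. Thus
$$
u[\sigma](re)=a_s\sum_nc_n(e)w_n\int_0^1(r^2y-1)_+\,\pi_n(y)\,dy.
$$
The term $n=0$ equals $\sigma(e)u[1](re)$, and $u[1](re)>0$ for $r>1$. For $n\ge1$ we have $\pi_n(y)\le C(1-r^{-2})\pi_0(y)$ whenever $r^2y>1$, and the estimate follows.
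\end{proof}

\subsection{Small exponents}
Here $s<d-4$ and $\beta$ is the uniform measure on $\Sp$. A related loss of minimality of $\beta$, for a different confinement, is shown in \cite[Section 4]{MRST}.

\begin{proof}[Proof of Theorem~\ref{main}\,(iii)]
Let $Y(\theta):=\sum_i\theta_i^4-\frac3{d+2}$, a spherical harmonic of degree four. Let $K(x):=|x|^{-s}Y(x/|x|)$ and $W_\varepsilon:=W_0+\varepsilon K$, where $W_0$ is $|x|^{-s}$ if $s>0$ and $-\log|x|$ if $s=0$. By \eqref{harm}, $W_\varepsilon$ is regular for small $\varepsilon>0$.

By uniqueness, the minimiser is invariant under permutations and sign changes of the coordinates. An affine image of $\Sp$ with these symmetries is either a point, which carries no measure of finite energy, or a sphere centred at the origin. Assume by contradiction that the support is a sphere $R_\varepsilon\Sp$ along a sequence $\varepsilon\to0$, and let $\eta_\varepsilon$ be the minimiser rescaled to $\Sp$.

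\step{Step 1: Convergence to $\beta$.} The measure $\eta_\varepsilon$ minimises the interaction energy $\E_\varepsilon$ of $W_\varepsilon$ on $\mathcal P(\Sp)$. Hence $W_\varepsilon*\eta_\varepsilon$ is constant $\eta_\varepsilon$-almost everywhere, and $\limsup\E_0(\eta_\varepsilon)\le\E_0(\beta)$. By strict convexity and symmetry, $\beta$ is the only minimiser of $\E_0$ on $\mathcal P(\Sp)$. So $\eta_\varepsilon\to\beta$ narrowly and $\E_0(\eta_\varepsilon)\to\E_0(\beta)$.

\step{Step 2: Radial variations.} Let $\phi\in C^\infty(\Sp)$. Differentiating the energy of the image of $\eta_\varepsilon$ under $x\mapsto R_\varepsilon(1+t\phi(x))x$ at $t=0$, we get
$$
\frac{R_\varepsilon^{-s}}2\iint\nabla W_\varepsilon(x-y)\cdot\big(\phi(x)x-\phi(y)y\big)\,d\eta_\varepsilon\,d\eta_\varepsilon+R_\varepsilon^2\int\phi\,d\eta_\varepsilon=0;
$$
the differentiation is justified by the bound $C|x-y|^{-s}$ for the derivative of the integrand. We split
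$$
\phi(x)x-\phi(y)y=\tfrac12\big(\phi(x)+\phi(y)\big)(x-y)+\tfrac12\big(\phi(x)-\phi(y)\big)(x+y).
$$
Since $z\cdot\nabla W_\varepsilon(z)$ equals $-sW_\varepsilon(z)$ if $s>0$ and $-1$ if $s=0$, Step~1 shows that the first term contributes a constant multiple of $\int\phi\,d\eta_\varepsilon$. The choice $\phi=1$ shows that this cancels the contribution of the confinement. In the second term $W_0$ does not contribute, because $(x+y)\cdot(x-y)=0$ on $\Sp\times\Sp$. Taking $\phi=Y$ and dividing by $\varepsilon$, we arrive at
$$
\iint T\,d\eta_\varepsilon\,d\eta_\varepsilon=0,\qquad T(x,y):=\big(Y(x)-Y(y)\big)\,(x+y)\cdot\nabla K(x-y).
$$

The function $T$ is continuous off the diagonal and $|T|\le C|x-y|^{-s}$. If $s=0$ we can pass to the limit directly. If $s>0$ we apply lower semicontinuity to $2CW_0(x-y)\pm T$ and use the convergence of $\E_0(\eta_\varepsilon)$. In both cases $\iint T\,d\beta\,d\beta=0$. Since $\nabla K$ is odd, this means that
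\begin{equation}\label{YF}
\int YZ\,d\beta=0,\qquad Z(x):=\int(x+y)\cdot\nabla K(x-y)\,d\beta(y).
\end{equation}

\step{Step 3: Computation of $Z$.} For $x\in\Sp$, parametrise $\Sp$ by $y=x-2t\theta$, where $\theta$ runs over the hemisphere $t:=x\cdot\theta>0$. Then $d\mathcal H^{d-1}(y)=2^{d-1}t^{d-2}d\theta$ and
$$
(x+y)\cdot\nabla K(x-y)=2(2t)^{-s-1}\,\nabla_\Sp t\cdot\nabla_\Sp Y(\theta).
$$
Set $\varrho:=d-2-s>2$. An integration by parts and the Funk--Hecke formula give, for positive constants $c_1,c_2,c_3$,
$$
Z(x)=c_1\int_\Sp\nabla_\Sp(t_+^\varrho)\cdot\nabla_\Sp Y\,d\theta=c_2\int_\Sp t_+^\varrho\,Y(\theta)\,d\theta=c_3\,\frac{\varrho(\varrho-2)}{(\varrho+d)(\varrho+d+2)}\,Y(x).
$$
This contradicts \eqref{YF}.
\end{proof}

\section{Further comments}\label{sec:further}

For $M\in\mathbb M_+$ with $J(M)<\infty$ we set
$$
DJ(M):=\Id-2b_s\int_\Sp\frac{\omega\otimes\omega}{(M\omega\cdot\omega)^{\frac s2+1}}\,\sigma(\omega)\,d\omega,
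$$
whenever the integral converges absolutely. By the convexity of $\Phi_s$,
\begin{equation}\label{subgrad}
J(N)\ge J(M)+\tr\big(DJ(M)(N-M)\big)\qquad\text{for every }N\in\mathbb M_+.
\end{equation}

\subsection{The ellipse law}
Let $d=2$, $s=0$ and $\Psi(\theta)=\alpha\theta_1^2$, with $|\alpha|\le1$. Then $\sigma(\omega)=\frac1{2\pi}M\omega\cdot\omega$ for $M=\operatorname{diag}(1-\alpha,1+\alpha)$. Since $b_0=1$, we get $DJ(M)=0$, and so $M_0=M$. Thus Theorem~\ref{main}\,(i) gives the ellipse law of \cite{ellipse} for $|\alpha|<1$, and the semi-circle law of \cite{MRS} for $|\alpha|=1$.

\subsection{Flat ellipsoids}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{dim}]
Suppose that $M_0$ has rank $r<d$, and let $e$ be a unit vector in its kernel. Since $J(M_0+t\,e\otimes e)\ge J(M_0)$ for $t>0$, monotone convergence of the difference quotients gives
$$
2b_s\int_\Sp\frac{(e\cdot\omega)^2}{(M_0\omega\cdot\omega)^{\frac s2+1}}\,\sigma(\omega)\,d\omega\le1.
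$$
As $\inf\sigma>0$, this integral is finite only if $r>s+2$. This is impossible if $s\ge d-3$, and it forces $r=d-1$ if $d-4\le s<d-3$.

Now let $d-4\le s<d-3$. Take $\sigma=\sigma^\delta+\varepsilon$, with $\sigma^\delta$ from Lemma~\ref{band} and $\delta=d^{-1/2}$, and normalise it to have integral one if $s=0$. The corresponding kernel is regular. Since $s+2<d-1$, the integrals
$$
A_1:=\int_\Sp\frac{\omega_1^2}{|\omega'|^{s+2}}\,\sigma\,d\omega,\qquad A_2:=\frac1{d-1}\int_\Sp\frac{|\omega'|^2}{|\omega'|^{s+2}}\,\sigma\,d\omega
$$
are finite. On the support of $\sigma^\delta$ we have $(d-1)\omega_1^2<|\omega'|^2$, so $A_1<A_2$ for small $\varepsilon>0$. Let $M:=m(\Id-e_1\otimes e_1)$, where $m^{\frac s2+1}=2b_sA_2$. By symmetry, $DJ(M)=(1-A_1/A_2)\,e_1\otimes e_1$. Then \eqref{subgrad} shows that $M_0=M$, which has rank $d-1$.
\end{proof}

By Proposition~\ref{potential}, for invertible $M$ the function $W*\mu_M+\frac12|x|^2$ is constant on $E_M$ exactly when $DJ(M)=0$, that is, when $M=M_0$. For the kernel just constructed, therefore, no non-degenerate ellipsoid law satisfies the first Euler--Lagrange condition. If moreover $s\le5$, the minimiser lies in the hyperplane $\{x_1=0\}$, with density proportional to $(m-|x'|^2)^{(s+3-d)/2}$ on $\{|x'|^2<m\}$.

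\subsection{Norms and the Busemann--Petty problem}
We use two facts from convex geometry.

\begin{itemize}
\item[(a)] For every norm on $\R^n$ and every $s\in[n-3,n)$ with $s>0$, the distribution $\|x\|^{-s}$ has nonnegative Fourier transform \cite[Chapter 4]{Kol}.
\item[(b)] For every norm on $\R^d$, $d\ge4$, there is a finite positive measure $\lambda$ on $G(d,3)$ such that
$$
\int_{\R^d}\|x\|^{3-d}\varphi(x)\,dx=\int_{G(d,3)}\int_L\varphi\,d\mathcal H^3\,d\lambda(L)\qquad\text{for every Borel }\varphi\ge0.
$$
\end{itemize}
Statement (b) says, in polar coordinates, that every origin-symmetric convex body is a generalised intersection body with respect to three-dimensional subspaces. Zhang \cite{Zhang} showed that this is equivalent to the following assertion (see also \cite{Milman}): if two origin-symmetric convex bodies satisfy $\mathcal H^3(K_1\cap L)\le\mathcal H^3(K_2\cap L)$ for all $L\in G(d,3)$, then $|K_1|\le|K_2|$. That assertion is proved by Lin, Liu and Xiong in \cite{LLX}.

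\begin{proof}[Proof of Theorem~\ref{norms}]
By (a) and the smoothness of the norm, $W$ is admissible. For $d\le3$ the claim follows from Theorem~\ref{main}\,(i). For $d\ge4$ let $s':=s-d+3\in[0,3)$. Applying (b) to $\|x\|^{-s'}\varphi$, we obtain the representation required in Lemma~\ref{slice}, with $k=3$ and $W_L$ the restriction of $\|x\|^{-s'}$ to $L$. This restriction is constant if $s'=0$, and admissible on $L$ by (a) if $s'>0$. Hence $u_M\ge0$ for every invertible $M$, and Step~1 of the proof of Theorem~\ref{main}\,(i) shows that the minimiser is $\mu_{M_0}$.
\end{proof}

\end{document}
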